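# A short proof of the removal of singularities for Bach-flat metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Streets's removable singularity theorem for Bach-flat four-manifolds, and of his decay theorem for ALE ends. The known proofs fix a gauge and analyse a fourth-order equation for the metric. We blow up the curvature tensor instead. The limit has harmonic components, and the Bianchi identity forces it to vanish. This gives the required decay in one step.

## 1. Introduction

We prove the following two results of Streets [St, Theorems 1.2 and 1.1].

**Theorem 1.** *Let $(X,d,p)$ be a complete, locally compact length space with $b_1(X)<\infty$. Suppose that $M=B(p,1)\setminus\{p\}$ is a connected smooth four-manifold whose metric $g$ is Bach-flat, has constant scalar curvature, and satisfies*

$$\int_M|\mathrm{Rm}|^2<\infty,\qquad \|u\|_{L^4}\le C_s\|\nabla u\|_{L^2}\quad(u\in C_c^{0,1}(M)),\qquad \mathrm{Vol}\,B(p,s)\le V_1s^4 .$$

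*Then $g$ extends across $p$ as a smooth orbifold metric.*

**Theorem 2.** *A Bach-flat, scalar-flat four-dimensional end which is ALE of order $0$ is ALE of order $\tau$ for every $\tau<2$.*

As in [TV2, §5], if small punctured balls about $p$ are disconnected, the conclusion of Theorem 1 refers to each component.

**The scalar curvature hypothesis.** The printed statement of [St, Theorem 1.2] does not mention scalar curvature. The proof there assumes that it is constant (see [St, §§3–4]), and [AV] states this hypothesis explicitly. Without it the statement is false.

Indeed, on $\mathbb R^4$ take $g=u^2\delta$, where $1\le u\le2$, $u$ is smooth away from $0$, and $u=1+|x|$ near $0$. This metric is conformally flat, hence Bach-flat. It is bi-Lipschitz to $\delta$ and has $|\mathrm{Rm}|=O(|x|^{-1})$ near $0$, so all the other hypotheses hold. But its scalar curvature $-18|x|^{-1}(1+|x|)^{-3}$ is unbounded.

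### Previous work

Tian and Viaclovsky [TV1, TV2] proved that $p$ is a $C^0$ orbifold point. They obtained smoothness for half-conformally flat metrics, Kähler metrics and metrics with harmonic curvature, where refined Kato inequalities are available. They left the Bach-flat case open [TV3, §5]. In dimensions $n\ge5$ the analogous problem yields to Moser iteration [CW, Ch]. Dimension four is borderline, because $|x|^{-2}$ is both the scale-invariant size of curvature and the fundamental solution of the Laplacian.

Streets settled the problem by the method of Cheeger and Tian [CT]. The simplest proof I know of is that of Ache and Viaclovsky [AV]. They removed Streets's separation of variables for tensors, reached $\tau=2$, and treated higher-order systems in all dimensions. Their proof still needs:

- a modified divergence-free gauge, constructed in weighted spaces;
- the exclusion of degenerate solutions of the gauged fourth-order equation;
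- a three-annulus lemma, which rests on Turán's lemma;
- a second gauge, obtained by Fredholm theory, to improve the initial decay rate.

### What is new

The theorems are known; the contribution is the proof. The four items above are replaced by an elementary Liouville lemma (§3), one compactness argument (§4), and integration along rays (§5). The metric equation is never linearized, and the curvature decay is obtained before any change of coordinates. The same argument treats a puncture and an end at infinity.

Several ingredients are borrowed.

- Reducing an estimate to a Liouville theorem by scaling is a standard device; see [Si]. Carron [Ca] used point selection and the system (1)–(2) below to prove $\varepsilon$-regularity.
- The divergence computation in §3 is close to one that [AV, Proposition 2.2] performs on metric perturbations.
- Coordinates were constructed from curvature decay in [BKN]. Our direct construction uses the radial gauge, as in [U]; compare also [SY].
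- The final bootstrap is the usual one [DK, TV2].

### What is quoted

Besides standard Riemannian geometry and linear elliptic theory [GT], we use only the following result. It is also the starting point of [St], and its conclusion is the hypothesis of [AV].

**Theorem TV** ([TV2, Theorem 5.3], with the remark on Bach-flat metrics in §1 there). *Under the hypotheses of Theorem 1, a punctured neighbourhood of $p$ is diffeomorphic to $(B^4\setminus\{0\})/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$. The lifted metric satisfies $\partial^k(g_{ij}-\delta_{ij})=o(|x|^{-k})$ as $x\to0$, for all $k\ge0$.*

This is the meaning of "$C^0$ orbifold point" in [AV]. The statement in [TV2] displays only the case $k=0$, so the appendix records the routine passage to all $k$.

## 2. Setting

A Bach-flat metric of constant scalar curvature satisfies an equation

$$\Delta\mathrm{Ric}=\mathrm{Rm}*\mathrm{Rm},\tag{1}$$

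where $*$ denotes a fixed linear combination of metric contractions. So does a metric with harmonic curvature [TV1, §2]. By the Bianchi identity, every metric satisfies

$$\Delta\mathrm{Rm}=L(\nabla^2\mathrm{Ric})+\mathrm{Rm}*\mathrm{Rm},\tag{2}$$

with $L$ a universal linear map. Both equations are scale invariant.

Let $r=|x|$ on $\mathbb R^4$. Let $E$ be either the punctured ball $\{0<r\le1\}$ or the exterior region $\{r\ge1\}$. In both cases $t=|\log r|$ identifies $E$ with the cylinder $[0,\infty)\times S^3$, and "the end" means $t\to\infty$.

We measure functions and differential forms in the product metric of the cylinder. We write $\alpha=\mathcal O(e^{ct})$ if $\alpha$ and each of its derivatives is $O(e^{ct})$. For example, $dx^i=\mathcal O(r)$. For a function $u$ the notation means $r^k|\partial^ku|\le C_ke^{ct}$ for all $k$. Metrics and curvature tensors are identified with their Cartesian components $g_{ij}$ and $R_{ijkl}$, regarded as functions.

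A metric on $E$ has *order $0$* if $r^k|\partial^k(g-\delta)|\to0$ at the end for all $k\geq 0$. It has *order $a>0$* if $g-\delta=\mathcal O(e^{-at})$.

Fix a finite group $\Gamma\subset SO(4)$ acting freely on $S^3$. An *equivariant chart* is a diffeomorphism $y$ between neighbourhoods of the end such that $y\circ\gamma=Q_\gamma y$ for each $\gamma\in\Gamma$, with $Q_\gamma\in SO(4)$. The $Q_\gamma$ then form a copy of $\Gamma$ acting freely on $S^3$.

By Theorem TV and a rescaling, Theorems 1 and 2 follow from the next statement.

**Theorem 3.** *Let $g$ be a $\Gamma$-invariant metric of order $0$ on $E$ which has constant scalar curvature and satisfies (1). Then for each $a\in(1,2)$ there is an equivariant chart in which $g$ has order $a$. If $E$ is the punctured ball, there is an equivariant chart in which $g$ extends smoothly across $0$.*

## 3. A Liouville lemma

In this section the metric is Euclidean, and repeated indices are summed.

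**Lemma 4.** *Let $0<a<2$. Let $T$ be a smooth field of algebraic curvature tensors on $\mathbb R^4\setminus\{0\}$ with*

$$|T|\le Cr^{-2}\max(r^a,r^{-a}),\tag{3}$$

$$\partial_mT_{ijkl}+\partial_iT_{jmkl}+\partial_jT_{mikl}=0.\tag{4}$$

*If the Ricci contraction $\mathrm{Ric}(T)_{ik}=T_{ijkj}$ is harmonic and has constant trace, then $T=0$.*

*Proof.* We first prove a claim: *a symmetric $2$-tensor $S$ which is harmonic, trace-free and divergence-free, and obeys the bound (3), is zero.*

Expand the entries of $S$ in spherical harmonics. The possible homogeneities are $0,1,2,\dots$ and $-2,-3,-4,\dots$, and (3) allows only $-2$ and $-3$. Thus

$$S_{ij}=\frac{c_{ij}}{r^2}+\frac{b_{ijk}x_k}{r^4},$$

with constants that are symmetric and trace-free in $i,j$. By homogeneity each term is divergence-free. For the first term this says $c_{ij}x_i=0$, so $c=0$. For the second it says $4b_{ijk}x_ix_k=b_{iji}r^2$, that is,

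$$b_{ijk}+b_{kji}=2v_j\delta_{ik},\qquad v_j=\tfrac14b_{iji}.$$

Add the same identity with $i,j$ interchanged, and subtract the one with $j,k$ interchanged. This gives

$$b_{ijk}=v_j\delta_{ik}+v_i\delta_{jk}-v_k\delta_{ij}.$$

Then $0=b_{iik}=-2v_k$, so $b=0$. The claim is proved.

The trace of $\mathrm{Ric}(T)$ is constant and decays at infinity, so it vanishes. Contracting (4) twice shows that $\mathrm{Ric}(T)$ is divergence-free. By the claim, $\mathrm{Ric}(T)=0$.

Contracting (4) once now shows that $T$ is divergence-free in each index. Applying $\partial_m$ to (4) then shows that $T$ is harmonic. So for every constant vector $w$, the claim applies to $S_{ik}=T_{ijkl}w_jw_l$. Hence all sectional curvatures of $T$ vanish, and $T=0$. ∎

## 4. Curvature decay

**Proposition 5.** *Under the hypotheses of Theorem 3, $\mathrm{Rm}=\mathcal O(r^{-2}e^{-at})$ for every $a\in(0,2)$.*

*Proof.* Put $g_\lambda=g_{ij}(\lambda x)\,dx^idx^j$, so that $\mathrm{Rm}(g_\lambda)(x)=\lambda^2\,\mathrm{Rm}(g)(\lambda x)$. As the radius $\lambda$ goes to the end, $g_\lambda\to\delta$ smoothly on compact subsets of $\mathbb R^4\setminus\{0\}$. For annuli $K\Subset K'\Subset\mathbb R^4\setminus\{0\}$ and $\lambda$ near the end, we have

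$$\|\mathrm{Rm}(g_\lambda)\|_{C^k(K)}\le C\sup_{K'}|\mathrm{Rm}(g_\lambda)|,\tag{5}$$

with $C$ independent of $\lambda$. To see this, regard one factor of each quadratic term in (1) and (2) as a coefficient. All coefficients are then uniformly bounded in every $C^k$. Interior estimates on successively smaller annuli give

$$\|\mathrm{Ric}\|_{H^{k+2}}\le C\|\mathrm{Rm}\|_{H^k},\qquad \|\mathrm{Rm}\|_{H^{k+2}}\le C\big(\|\mathrm{Ric}\|_{H^{k+2}}+\|\mathrm{Rm}\|_{H^k}\big),$$

and (5) follows by induction and Sobolev embedding.

Let $f(t)$ be the maximum of $r^2|\mathrm{Rm}|$ on $\{t\}\times S^3$. This function is continuous and tends to $0$. By (5), it suffices to show that $e^{at}f(t)$ is bounded.

Suppose instead that $e^{as_j}f(s_j)\to\infty$. Choose $t_j\ge0$ to maximize $f(t)e^{-a|t-s_j|}$. Comparison with $t=s_j$ gives $e^{at_j}f(t_j)\ge e^{as_j}f(s_j)$, so $t_j\to\infty$. Maximality and the triangle inequality give

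$$f(t)\le f(t_j)\,e^{a|t-t_j|}\qquad\text{for all }t\ge0.\tag{6}$$

Let $\lambda_j$ be the radius corresponding to $t_j$, and set

$$g_j=g_{\lambda_j},\qquad T_j=\frac{\mathrm{Rm}(g_j)}{f(t_j)}.$$

The domains $\lambda_j^{-1}E$ exhaust $\mathbb R^4\setminus\{0\}$. We have $\max_{r=1}|T_j|=1$, and by (6) each $T_j$ satisfies (3) with $C=1$. By (5), a subsequence converges smoothly on compact sets to a field $T\ne0$ satisfying (3).

Since $g_j\to\delta$, the second Bianchi identity for $g_j$ gives (4). The trace of $\mathrm{Ric}(T)$ is a limit of constant functions, so it is constant. Finally, by (1),

$$\Delta_{g_j}\frac{\mathrm{Ric}(g_j)}{f(t_j)}=f(t_j)\,T_j*T_j\longrightarrow0,$$

so $\mathrm{Ric}(T)$ is harmonic. This contradicts Lemma 4. ∎

## 5. Coordinates

This step uses no field equation.

**Proposition 6.** *Let $g$ be a $\Gamma$-invariant metric of order $0$ on $E$ with $\mathrm{Rm}=\mathcal O(r^{-2}e^{-at})$ for some $a>1$. Then $g$ has order $a$ in an equivariant chart.*

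*Proof.* **Step 1: an almost parallel coframe.** The column of $1$-forms $\sigma=(g_{ij})^{1/2}dx$ is an orthonormal coframe. Let $\omega$ be its Levi-Civita connection matrix, so that $d\sigma=-\omega\wedge\sigma$. The hypotheses give

$$\omega=\mathcal O(1),\qquad\omega\to0,\qquad\Omega:=d\omega+\omega\wedge\omega=\mathcal O(e^{-at}).$$

Parallel transport of $\sigma|_{t=0}$ along the rays gives a coframe $\theta=U\sigma$, with $U:E\to SO(4)$. Its connection matrix $A$ has no $dt$ component. With $F=dA+A\wedge A$, we have

$$F=U\Omega U^{-1},\qquad\partial_tA=\iota_{\partial_t}F,\qquad dU=U\omega-AU.\tag{7}$$

Suppose $U$ is bounded in $C^k$, as it is for $k=0$. The three identities show in turn that $F$ is $O(e^{-at})$ in $C^k$, that $A$ is bounded in $C^k$, and that $U$ is bounded in $C^{k+1}$. By induction, $U=\mathcal O(1)$ and $F=\mathcal O(e^{-at})$. Hence $A=A_\infty+\mathcal O(e^{-at})$, where $A_\infty$ is a flat connection matrix on $S^3$.

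As $S^3$ is simply connected, $A_\infty=V^{-1}dV$ for some $V:S^3\to SO(4)$. Replace $\theta$ by $V\theta$ and $U$ by $VU$. This replaces $A$ by $V(A-A_\infty)V^{-1}$. So $A$ still has no $dt$ component, (7) still holds, and now

$$A=\mathcal O(e^{-at}),\qquad U=\mathcal O(1),\qquad dU\to0.$$

**Step 2: integrating the coframe.** We have $d\theta=-A\wedge\theta=\mathcal O(re^{-at})$. This decays exponentially in $t$, because $r=e^{\pm t}$ and $a>1$. Integrate along the rays to define

$$\beta=-\int_t^\infty(\iota_{\partial_t}d\theta)(s)\,ds=\mathcal O(re^{-at}).$$

Cartan's formula gives $d\beta=d\theta$. As $E$ is simply connected,

$$\theta-\beta=dy$$

for some $y:E\to\mathbb R^4$. On the punctured ball $dy=\mathcal O(e^{-t})$, so $y$ has a limit at $0$, and we normalize this limit to be $0$. On the exterior region we normalize $y$ to have mean zero on the round unit sphere.

**Step 3: $y$ is a chart.** The Jacobian $J=\partial y/\partial x$ satisfies $J=\mathcal O(1)$ and $J-U\to0$. So on some region $\{t\ge t_0\}$ it is invertible, with $J^{-1}=\mathcal O(1)$. Also

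$$d(y-Ux)=(J-U)\,dx-(dU)\,x=o(r).$$

Integration along rays gives $y-Ux=o(r)$, and so $|y|/r\to1$.

Restrict $y$ to $\{t\ge t_0\}$. Let $N$ be a region $\{t>t_1\}$ in the target which misses $y(\{t=t_0\})$. Then $y:y^{-1}(N)\to N$ is a proper local diffeomorphism, hence a covering. Since $N$ is simply connected, each component of $y^{-1}(N)$ maps diffeomorphically onto $N$, and so contains points with arbitrarily large $t$. But $y^{-1}(N)$ contains a connected neighbourhood of the end. So there is only one component, and $y$ is a chart.

Write $\beta=B\,dy$, where $B=\mathcal O(e^{-at})$. Since $\theta=(I+B)\,dy$ is orthonormal, the matrix of $g$ in this chart is $(I+B)^{\mathsf T}(I+B)$. The chain rule, with $J^{-1}=\mathcal O(1)$ and $|y|/r\to1$, shows that $g$ has order $a$.

**Step 4: equivariance.** For $\gamma\in\Gamma$, write $\gamma^*\theta=Q\theta$ with $Q:E\to SO(4)$. As in (7), $dQ=QA-(\gamma^*A)Q$. This form has no $dt$ component, so $Q$ is independent of $t$. It also tends to $0$, so $Q$ is constant. Hence $\gamma^*\beta=Q\beta$ and $d(y\circ\gamma-Qy)=0$. Our normalization gives $y\circ\gamma=Qy$. ∎

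Propositions 5 and 6 prove the first assertion of Theorem 3, and hence Theorem 2.

## 6. Smoothness at the puncture

Let $E$ be the punctured ball, and take an equivariant chart $y$ of order $a=7/4$. Then $\partial^k(g-\delta)=O(|y|^{7/4-k})$. So on a full ball about the origin,

$$g\in W^{3,3}\subset W^{2,12}\subset C^{1,2/3}.$$

All function spaces below are local. We use two standard facts in dimension four, valid for $k\ge3$ and $0\le m\le k-1$.

(i) $W^{k-1,3}\cdot W^{m,3}\subset W^{m,3}$ and $W^{k-2,3}\cdot W^{k-2,3}\subset W^{k-3,3}$. These follow from the Sobolev and Hölder inequalities.

(ii) If $g\in W^{k,3}$, and a function $u\in W^{1,2}$ satisfies $\Delta_gu\in W^{m,3}$ weakly, then $u\in W^{m+2,3}$. For $m=0$ this is the $L^p$ theory with $C^1$ coefficients [GT, Chapters 8–9]. For larger $m$, differentiate the equation and use (i).

Solve $\Delta_gz=0$ on $\{|y|<\varepsilon\}$ with boundary values $z=y$. After rescaling this ball to unit size, $g\to\delta$ in $C^{1,2/3}$ as $\varepsilon\to0$. By Schauder estimates, the rescaled $z$ tends to the identity in $C^2$. So $z$ is a coordinate system for small $\varepsilon$, and it is smooth away from the origin.

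By uniqueness $z$ is equivariant. In particular $z(0)$ is fixed by the group, and we may subtract it. By (ii), $z\in W^{4,3}$, so $g\in W^{3,3}$ in the coordinates $z$ too.

In these harmonic coordinates, equation (1) and the formula for the Ricci tensor read

$$\Delta_g(R_{ij})=\partial g*\partial\mathrm{Ric}+(\partial^2g+\partial g*\partial g)*\mathrm{Rm},\tag{8}$$

$$\Delta_g(g_{ij})=-2R_{ij}+\partial g*\partial g.\tag{9}$$

Here $\Delta_g$ is the scalar Laplacian, and the coefficients in $*$ are smooth functions of $g$. The functions $R_{ij}$ and $g_{ij}$ lie in $W^{1,3}$, and the right sides lie in $L^3$. A point has zero $W^{1,2}$-capacity, so both equations hold weakly across the origin.

Suppose $g\in W^{k,3}$ with $k\ge3$. By (i), the right side of (8) lies in $W^{k-3,3}$, so $\mathrm{Ric}\in W^{k-1,3}$ by (ii). The right side of (9) then lies in $W^{k-1,3}$, so $g\in W^{k+1,3}$. By induction $g$ is smooth. This proves Theorem 3, and hence Theorem 1. ∎

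**Remark (the endpoint).** The order $\tau=2$ of [AV] also follows. On the exterior region take a chart of order $7/4$, and let $\Delta_0$ be the flat Laplacian. The multipole expansion of the Newtonian potential gives the following fact: if $u=\mathcal O(r^{-15/4})$ and $\Delta_0u=\mathcal O(r^{-13/2})$, then $u$ is a harmonic function homogeneous of degree $-4$, plus $\mathcal O(r^{-9/2})$.

By (1), this fact applies to $\mathrm{Ric}$. Then (2) gives $\Delta_0\mathrm{Rm}=P+\mathcal O(r^{-13/2})$, with $P$ harmonic and homogeneous of degree $-6$. Since $\Delta_0(r^2P)=-16P$, the fact also applies to $\mathrm{Rm}+r^2P/16$. Hence $\mathrm{Rm}=\mathcal O(r^{-4})$, and Proposition 6 applies with $a=2$.

## Appendix. Derivative bounds in Theorem TV

Suppose we know only that the lifted metric is continuous at $0$. After a linear change of coordinates, $g(0)=\delta$.

The $\varepsilon$-regularity theorem [TV1, Theorem 3.1] states that

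$$\sup_{B(q,s/2)}|\nabla^k\mathrm{Rm}|\le C_ks^{-2-k}\|\mathrm{Rm}\|_{L^2(B(q,s))}$$

whenever the last norm is below a constant depending on $C_s$. Since $\mathrm{Rm}\in L^2$, this gives $|\nabla^k\mathrm{Rm}|=o(r^{-2-k})$. Also $g_\lambda\to\delta$ uniformly on compact annuli as $\lambda\to0$, so the injectivity radii there are bounded below [CGT]. Thus interior elliptic estimates and interpolation inequalities, written with $g_\lambda$-covariant derivatives, hold with uniform constants.

Let $u_\lambda$ solve $\Delta_{g_\lambda}u_\lambda=0$ on $\{1/8<r<8\}$ with boundary values $x$. It is equivariant, and its covariant derivatives of each order are locally bounded, uniformly in $\lambda$. Testing the equation against $u_\lambda-x$ shows that $u_\lambda\to x$ in $W^{1,2}$, and hence locally uniformly.

Put $v_\lambda(x)=\frac12u_{\lambda/2}(2x)$. Near the annulus $\{1/2\le r\le1\}$, both $u_\lambda^*\delta-g_\lambda$ and $u_\lambda-v_\lambda$ tend to $0$ in $L^1$. By interpolation they tend to $0$ uniformly on that annulus, together with all their covariant derivatives.

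Fix a smooth function $\chi$ equal to $0$ on $[0,0.6]$ and to $1$ on $[0.9,\infty)$. For small $\lambda=2^{-j}$ and $1/2\le|x|\le1$, set

$$y(\lambda x)=\lambda\big(v_\lambda+\chi(|u_\lambda|)(u_\lambda-v_\lambda)\big)(x).$$

These pieces fit together into a smooth equivariant map with $y=x+o(r)$. The tensor $h=y^*\delta-g$ satisfies $|\nabla^kh|_g=o(r^{-k})$ for all $k$. The covering argument of §5, Step 3, shows that $y$ is a chart. In this chart the Christoffel symbols of $g$ are linear combinations of the components of $\nabla\delta=\nabla h$. Induction on $k$ therefore gives $\partial^kh=o(r^{-k})$, as required.
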